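\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\def\G{\Gamma}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\EE{{\cal E}}
\def\TT{{\cal T}}
\def\UU{{\cal U}}
\def\one{{\bf 1}}
\def\sm{\smallsetminus}
\def\spr{\operatorname{spr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\off}[1]{\xrightarrow{\;\overline{#1}\;}}

\title{\vspace{-2.2em}A two-sided graph bottleneck inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-2em}
\begin{abstract}
A \emph{transitional measure\/} for a digraph is a matrix $(s_{ij})$ such that $s_{ik}\ge s_{ij}s_{jk}/s_{jj}$, with equality exactly when $j$ lies on all paths from $i$ to~$k$. We consider the \emph{sink-weighted accessibility}, which is obtained by letting the vertices choose their out-neighbors independently and attaching weights, possibly negative, to the sinks of the resulting digraph. Under a positivity condition on these weights, we show that it is a transitional measure. It also satisfies the reverse inequality $s_{ik}\le\sum_{j\in J}s_{ij}s_{jk}/s_{jj}$ for every set $J$ that separates $i$ from~$k$. The matrices of in-forests, out-forests, routes, connection reliabilities, and paths are special cases, the last of them for every parameter below the reciprocal of the spectral radius. So are the connection probabilities of unrooted random forests and of the random-cluster model with $q<1$. Hence on every finite graph these probabilities are supermultiplicative and obey Simon's inequality.
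\end{abstract}

\section{Introduction}

Let $S=(s_{ij})$ be a matrix of proximities between the vertices of a digraph~$\G$. Following Chebotarev~\cite{Che}, we say that $S$ \emph{determines a transitional measure\/} for $\G$ if the \emph{transition inequality\/}
\begin{equation}\label{e_trans}
s_{ij}\,s_{jk}\le s_{ik}\,s_{jj}
\end{equation}
holds for all $i,j,k$ and becomes an equality (the \emph{graph bottleneck identity\/}) precisely when $j$ lies on all $i\to k$ paths. Such matrices are a source of graph distances that detect cut points~\cite{Che,Che13}. The main technical result of~\cite{Che}, Theorem~5, states that the matrix of in-forests of any digraph is transitional. The same is shown there for out-forests, routes, connection reliabilities, and, when a parameter is small enough, paths. The forest and route examples are, up to scaling, inverse $M$-matrices, for which \eqref{e_trans} is also known as the path product inequality~\cite{JS}.

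In Section~\ref{s_sink}, we define a class of proximity measures that contains these five and state our main result, Theorem~\ref{th_main}. It establishes the transitional property for the whole class, bounds the gap in \eqref{e_trans} from both sides, and treats bottlenecks with any number of vertices. The proof occupies Sections~\ref{s_mono} and~\ref{s_expl}, and Section~\ref{s_dist} gives the consequences for distances. The five known measures are recovered in Section~\ref{s_five}, where the unspecified range of the path parameter is replaced by an explicit one. In Section~\ref{s_undir}, the theorem is applied to \emph{unrooted\/} spanning forests (the arboreal gas~\cite{BCHS}) and to the random-cluster model~\cite{Gri} with $q<1$.

The last two models do not satisfy the FKG inequality, which yields \eqref{e_trans} for $q\ge1$. \c{C}i\c{c}eksiz and Ravichandran~\cite{CR} conjecture that connection events in the arboreal gas are nevertheless positively correlated. They prove this for large edge weights and observe that the conjecture would make the two-point function supermultiplicative. We prove it for two connections that share an endpoint, which is the case that supermultiplicativity requires, on all graphs and for all weights. The case of four distinct endpoints is not settled here. Our upper bound is of the type found by Hammersley~\cite{Ham} for percolation and by Simon~\cite{Sim} for ferromagnets; we know of no earlier proof of it for $q<1$ or for the arboreal gas.

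The closest work in method is~\cite{OAI}. There the random-cluster partition function with $q<1$ is written as that of a hard-core gas with negative activities, whose signs come from the Tutte polynomial. Comparison inequalities for edges at a common vertex and a planar gluing inequality are then deduced. That representation (Step~1 in the proof of Theorem~\ref{th_rc}) and, in substance, the random-cluster case of items 1 and~2 of Lemma~\ref{l_mono} are due to~\cite{OAI}; we include proofs for completeness. The steps we add are the directed framework with signed weights, item~3 of Lemma~\ref{l_mono}, and Proposition~\ref{p_expl}. Among older ideas, we use random digraphs with independent out-neighborhoods~\cite{Kuu}, the role of sinks in cluster popping~\cite{GP,GJ} and in cycle-rooted forests~\cite{KK}, and the induction on ratios of independence polynomials from~\cite{She,SS}.

\smallskip
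We now fix the notation. Digraphs have vertex set $V=\{1,\ldots,n\}$ and no loops unless stated otherwise. The weight of the arc from $v$ to $u$ is $w_{vu}>0$; we put $w_{vu}=0$ if there is no such arc, and $W=(w_{vu})$. Parallel arcs can be merged without changing any of the matrices below, so we assume that there are none. The weight $w(\cdot)$ of a subgraph is the product of its arc weights. A \emph{path\/} has distinct vertices and may have length zero. It \emph{avoids\/} a set $J$ if none of its vertices, the endpoints included, is in~$J$. An undirected graph is identified with its symmetric digraph. We write $A+v$ for $A\cup\{v\}$ and often write $v$ for~$\{v\}$.

\section{The sink-weighted accessibility}
\label{s_sink}

\begin{defin}
A \emph{choice system\/} is a family of independent random sets $O_v\subseteq V\sm v$, $v\in V$, such that $\P(O_v=\varnothing)>0$ for every~$v$. It defines the random digraph $H$ whose arcs are the pairs $(v,u)$ with $u\in O_v$. The \emph{support\/} of the system is the digraph $\G$ formed by the arcs that occur in $H$ with positive probability.
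\end{defin}

Outcomes of probability zero are discarded throughout. By $i\to A$ we denote the event that $H$ has a path from $i$ to a vertex of~$A$, and by $i\off{J}j$ the event that $H$ has an $i\to j$ path avoiding~$J$. Let $R(v)$ be the set of vertices reachable from $v$ in~$H$.

A set $D$ is \emph{closed\/} if no arc of $H$ leaves it. A \emph{sink\/} is a minimal nonempty closed set, that is, a strong component of $H$ with no outgoing arcs. Distinct sinks are disjoint, and a sink that meets a closed set is contained in it.

Let $\theta$ be a real function on the nonempty subsets of~$V$. For $U\subseteq V$, put
$$
\Pi(U)=\prod_{K\subseteq U:\ K\text{ is a sink}}\theta(K).
$$
Observe that $\Pi(U)$ and the events ``$U$ is closed,'' ``$U$ is a sink,'' and ``$R(v)=U$'' depend only on the sets $O_u$ with $u\in U$. For an event $\EE$ and $A\subseteq V$, let
$$
\av{\EE}_A=\E\bigl[\one_\EE\,\Pi(V\sm A)\bigr],\qquad z(A)=\E\,\Pi(V\sm A).
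$$
Thus, the sinks that meet $A$ carry no weight.

\begin{defin}
The \emph{sink-weighted accessibility\/} of $j$ from $i$ is
\begin{equation}\label{e_s}
s_{ij}=\av{i\to j}_j .
\end{equation}
\end{defin}

To state the hypothesis on $\theta$, for $v\in D\subseteq V$ put
$$
\rho(D)=(1-\theta(D))\,\P(D\text{ is a sink}),\qquad
\kappa_v(D)=\E\bigl[\one_{\{R(v)=D\}}\,\Pi(D)\bigr].
$$

\begin{defin}
The function $\theta$ is \emph{admissible on\/} $U\subseteq V$ if
$$
\theta(v)>0,\quad \rho(D)\ge0,\quad \kappa_v(D)\ge0\qquad\text{whenever } v\in D\subseteq U.
$$
It is \emph{admissible\/} if it is admissible on~$V$.
\end{defin}

Any function with values in $[0,1]$ that is positive on singletons is admissible for every choice system. Negative values of $\theta$ will be needed in Section~\ref{s_undir}.

\begin{thm}\label{th_main}
Let $\theta$ be admissible for a choice system with support~$\G$, and let $S=(s_{ij})$ be defined by~\eqref{e_s}. Then $s_{ij}\ge0$, and $s_{ij}>0$ if and only if $\G$ has an $i\to j$ path. For all $i,j,k\in V$ and $J\subseteq V$,
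\begin{align}
s_{ik}&\ge\frac{s_{ij}\,s_{jk}}{s_{jj}}+\av{i\to k,\ j\not\to k}_k,\label{e_low}\\
s_{ik}&\le\sum_{j\in J}\frac{s_{ij}\,s_{jk}}{s_{jj}}+\av{i\off{J}k}_k.\label{e_up}
\end{align}
The last term of \eqref{e_low} $($respectively, of \eqref{e_up}$)$ is positive if $\G$ has an $i\to k$ path avoiding $j$ $($respectively, $J)$ and is zero otherwise. In particular, $S$ determines a transitional measure for~$\G$.
\end{thm}

The proof is given in Section~\ref{s_expl}.

\begin{remark}
Weights greater than 1 cannot be allowed in general. Take the undirected cycle $i,j,k,v$ and keep each of its eight arcs independently with probability~$\frac12$. Let $\theta(\{i,v\})=\theta(\{k,v\})=M>1$ and $\theta=1$ elsewhere. Then $s_{ij}$ and $s_{jk}$ are at least $2^{-8}M$, whereas $s_{jj}\le M$ and $s_{ik}\le1$. Hence \eqref{e_trans} fails for large~$M$.
\end{remark}

\section{Positivity and monotonicity of the sink weights}
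\label{s_mono}

Let $N_A$ be the set of vertices from which $A$ cannot be reached in~$H$. Let $H_A$ be $H$ with all arcs emanating from $N_A$ deleted. We call an event \emph{$A$-visible\/} if it is determined by~$H_A$. Every path of $H$ that ends at a vertex outside $N_A$ lies in $H_A$, so any event expressed in terms of such paths is $A$-visible. The first lemma shows that $\av{\cdot}_A$ is a positive measure on these events, even if $\theta$ changes sign.

\begin{lemma}\label{l_pos}
Let $\theta$ be admissible on $V\sm A$ and let $\EE$ be $A$-visible. Then $\av{\EE}_A\ge0$, and $\av{\EE}_A>0$ if and only if $\P(\EE)>0$. In particular, $z(A)>0$.
\end{lemma}

\begin{proof}
The set $N_A$ is closed, and the sinks disjoint from $A$ are exactly those contained in~$N_A$. For $T\subseteq V\sm A$, we have $N_A=T$ if and only if $T$ is closed and every vertex outside $T$ has a path to $A$ avoiding~$T$. The first condition involves only the sets $O_u$ with $u\in T$. The second involves only those with $u\notin T$, and so does $H_A$ when $N_A=T$. Therefore, for any $\theta$, any $A$, and any $A$-visible~$\EE$,
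\begin{equation}\label{e_Theta}
\av{\EE}_A=\sum_{T\subseteq V\sm A}\Theta(T)\,\P(\EE,\,N_A=T),\quad\text{where }\ \Theta(T)=\E\bigl[\Pi(T)\mid T\text{ is closed}\bigr].
\end{equation}

It remains to show that $\Theta(T)>0$ for $T\subseteq V\sm A$. We use induction on $|T|$, starting from $\Theta(\varnothing)=1$. Let $v\in T$. If $R(v)=D\subseteq T$, then $D$ is closed and $\Pi(T)=\Pi(D)\,\Pi(T\sm D)$. By independence,
$$
\E\bigl[\one_{\{T\text{ is closed}\}}\Pi(T)\bigr]=\sum_{v\in D\subseteq T}\kappa_v(D)\,\av{\EE_D}_{B(D)},
$$
where $B(D)=V\sm(T\sm D)$ and $\EE_D$ is the event that $O_u\subseteq T$ for all $u\in T\sm D$. This event has positive probability. It is $B(D)$-visible, since the arcs emanating from $N_{B(D)}$ stay in $N_{B(D)}\subseteq T\sm D$. By \eqref{e_Theta} and the induction hypothesis, $\av{\EE_D}_{B(D)}>0$. Finally, all $\kappa_v(D)$ are non-negative, and $\kappa_v(v)=\theta(v)\P(O_v=\varnothing)>0$.
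\end{proof}

\begin{lemma}\label{l_rec}
For any $\theta$ and any $v\notin A$,
\begin{align}
z(A)&=z(A+v)-\sum_{v\in K\subseteq V\sm A}\rho(K)\,z(A\cup K),\label{e_r1}\\
\av{v\not\to A}_A&=\sum_{v\in D\subseteq V\sm A}\kappa_v(D)\,z(A\cup D).\label{e_r2}
\end{align}
\end{lemma}

\begin{proof}
Since $v$ belongs to at most one sink,
\begin{equation}\label{e_point}
\Pi(V\sm A)=\Pi(V\sm(A+v))-\!\!\sum_{v\in K\subseteq V\sm A}\!\!\one_{\{K\text{ is a sink}\}}(1-\theta(K))\,\Pi(V\sm(A\cup K)).
\end{equation}
Taking expectations and using independence gives~\eqref{e_r1}. Next, $v\not\to A$ means that $R(v)=D$ for some $D\subseteq V\sm A$. In that case $\Pi(V\sm A)=\Pi(D)\,\Pi(V\sm(A\cup D))$, and independence gives~\eqref{e_r2}.
\end{proof}

Consider the two normalized quantities
$$
h_i(A)=\frac{\av{i\to A}_A}{z(A)},\qquad
g_{ij}(A)=\frac{\av{i\off{A}j}_{A+j}}{z(A+j)}\quad(j\notin A).
$$
In the first, $A$ is a target, and in the second, it is an obstacle. Note that
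\begin{equation}\label{e_hg}
h_i(j)=g_{ij}(\varnothing)=s_{ij}/s_{jj}.
\end{equation}

\begin{lemma}\label{l_mono}
Let $\theta$ be admissible on $V\sm A$ and let $A\subseteq B$. Then\/$:$

$1.$ $z(B\cup D)/z(B)\le z(A\cup D)/z(A)$ for every $D\subseteq V\sm B;$

$2.$ $h_i(A)\le h_i(B);$

$3.$ $g_{ij}(A)\ge g_{ij}(B)$ whenever $j\notin B$.
\end{lemma}

\begin{proof}
All the values of $z$ that occur are positive by Lemma~\ref{l_pos}. In items 1 and 3, we use downward induction on $|A|$; there is nothing to prove when $A=B$.

1. Let $v\in D$. By~\eqref{e_r1},
$$
\frac{z(A)}{z(A+v)}=1-\sum_{v\in K\subseteq V\sm A}\rho(K)\,\frac{z(A\cup K)}{z(A+v)}.
$$
Replacing $A$ by $B$ removes some non-negative terms from the sum. It does not increase the remaining terms, by the induction hypothesis for $A+v$, $B+v$, and $K\sm v$. Hence $z(B+v)/z(B)\le z(A+v)/z(A)$. Multiplying this by the inequality for $A+v$, $B+v$, and $D\sm v$ gives the claim.

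2. By~\eqref{e_r2}, $1-h_i(A)=\sum_{i\in D\subseteq V\sm A}\kappa_i(D)\,z(A\cup D)/z(A)$, the sum being empty if $i\in A$. Replacing $A$ by $B$ removes some terms and, by item~1, does not increase the others.

3. It suffices to consider $B=A+v$, where $v\notin A+j$. Write \eqref{e_point} with $A+j$ in place of $A$ and multiply it by the indicator of $i\off{A}j$. If $K$ is a sink and $j\notin K$, then no path to $j$ meets~$K$. Our event then coincides with $i\off{A\cup K}j$, which does not involve the sets $O_u$, $u\in K$. Taking expectations we obtain
$$
g_{ij}(A)\,z(A+j)=\av{i\off{A}j}_{A+j+v}-\sum_{v\in K\subseteq V\sm(A+j)}\rho(K)\,g_{ij}(A\cup K)\,z((A+j)\cup K).
$$
By Lemma~\ref{l_pos}, the first term on the right is at least
$$
\av{i\off{A+v}j}_{A+j+v}=g_{ij}(A+v)\,z(A+j+v).
$$
By the induction hypothesis, $g_{ij}(A\cup K)\le g_{ij}(A+v)$. In view of \eqref{e_r1}, the right-hand side is therefore at least $g_{ij}(A+v)\,z(A+j)$.
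\end{proof}

\section{Exploring backwards from the target yields\\ both inequalities}
\label{s_expl}

Given $A\subseteq V$, put $A_0=A$. As long as some vertex outside $A_t$ has an arc of $H$ into $A_t$, form $A_{t+1}$ by adding the smallest such vertex. This \emph{exploration\/} ends with the set $V\sm N_A$. For $j\notin A$, define the event
$$
\TT_{ij}(A)=\bigl\{\text{for some }t,\ \ A_{t+1}\sm A_t=\{j\}\ \text{ and }\ i\off{A_t}j\bigr\}.
$$
It is $A$-visible, implies $j\to A$, and does not involve the sets $O_u$, $u\in A$.

\begin{prop}\label{p_expl}
Let $\theta$ be admissible on $V\sm A$ and let $j\notin A$. Then for every~$i$,
\begin{align}
\av{i\to A,\ j\to A}_A&\ge h_i(A+j)\,\av{j\to A}_A,\label{e_pa}\\
\av{\TT_{ij}(A)}_A&\le g_{ij}(A)\,\av{j\to A}_A.\label{e_pb}
\end{align}
\end{prop}

\begin{proof}
We use induction on the number of arcs in the support, for all choice systems and all $A$ at once. If no arc of the support enters $A$ from outside, then $j\to A$ is impossible and all the terms vanish.

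Otherwise, let $u$ be the smallest vertex outside $A$ for which the event $\UU=\{O_u\cap A\ne\varnothing\}$ has positive probability~$p$. Then $p<1$. Conditioning $O_u$ on the complement of $\UU$ gives a new choice system, whose quantities will be marked by a prime. Its support has fewer arcs. For $D\subseteq V\sm A$, the numbers $\rho'(D)$ and $\kappa'_v(D)$ are equal to $\rho(D)$ and $\kappa_v(D)$ if $u\notin D$, and to these numbers divided by $1-p$ if $u\in D$. Thus, $\theta$ is admissible on $V\sm A$ for the new system as well.

Let $B\supseteq A$. On $\UU$, the vertex $u$ belongs to no sink disjoint from $B$, so $\Pi(V\sm B)=\Pi(V\sm(B+u))$. Consequently, if an event $\EE$ coincides on $\UU$ with an event $\tilde\EE$ that does not involve $O_u$, then
\begin{equation}\label{e_split}
\av{\EE}_B=p\,\av{\tilde\EE}'_{B+u}+(1-p)\av{\EE}'_B.
\end{equation}
In particular, on $\UU$ the event $v\to B$ coincides with $v\to B+u$. Moreover, on $\UU$ the exploration from $A$ adds $u$ first.

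\smallskip
\emph{Case $u=j$.} The quantities $z(A+j)$, $h_i(A+j)$, and $g_{ij}(A)$ do not involve $O_j$, so they are the same in both systems. On $\UU$, the event $\TT_{ij}(A)$ coincides with $i\off{A}j$. By~\eqref{e_split},
\begin{align*}
\av{j\to A}_A&=p\,z(A+j)+(1-p)\av{j\to A}'_A,\\
\av{i\to A,\ j\to A}_A&=p\,z(A+j)\,h_i(A+j)+(1-p)\av{i\to A,\ j\to A}'_A,\\
\av{\TT_{ij}(A)}_A&=p\,z(A+j)\,g_{ij}(A)+(1-p)\av{\TT_{ij}(A)}'_A.
\end{align*}
Both claims now follow from the induction hypothesis.

\smallskip
\emph{Case $u\ne j$.} Put
\begin{align*}
a_1&=p\,h'_j(A+u)\,z'(A+u),& a_0&=(1-p)\,h'_j(A)\,z'(A),\\
b_1&=p\,z'(A+u+j),& b_0&=(1-p)\,z'(A+j).
\end{align*}
By \eqref{e_split}, $a_1+a_0=\av{j\to A}_A$ and $b_1+b_0=z(A+j)$. Items 1 and~2 of Lemma~\ref{l_mono} give $a_1b_0\ge a_0b_1$. For real $x_1$ and $x_0$, let $\bar x=(b_1x_1+b_0x_0)/(b_1+b_0)$. Then
\begin{equation}\label{e_cheb}
a_1x_1+a_0x_0-(a_1+a_0)\,\bar x=\frac{(a_1b_0-a_0b_1)(x_1-x_0)}{b_1+b_0}.
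\end{equation}

To prove \eqref{e_pa}, take $x_1=h'_i(A+u+j)$ and $x_0=h'_i(A+j)$. Then $x_1\ge x_0$ by item~2 of Lemma~\ref{l_mono}, and $\bar x=h_i(A+j)$ by~\eqref{e_split}. Using \eqref{e_split}, the induction hypothesis for $A+u$ and for $A$, and \eqref{e_cheb}, we get
$$
\av{i\to A,\ j\to A}_A\ge a_1x_1+a_0x_0\ge(a_1+a_0)\,h_i(A+j).
$$

To prove \eqref{e_pb}, take $x_1=g'_{ij}(A+u)$ and $x_0=g'_{ij}(A)$. Now $x_1\le x_0$ by item~3 of Lemma~\ref{l_mono}. On $\UU$, the events $\TT_{ij}(A)$ and $\TT_{ij}(A+u)$ coincide, so the same three steps give
$$
\av{\TT_{ij}(A)}_A\le a_1x_1+a_0x_0\le(a_1+a_0)\,\bar x.
$$
It remains to check that $\bar x\le g_{ij}(A)$. Let $\EE$ be the event that agrees with $i\off{A+u}j$ on $\UU$ and with $i\off{A}j$ outside~$\UU$. It is $(A+j)$-visible and implies $i\off{A}j$. By \eqref{e_split} and Lemma~\ref{l_pos},
$$
b_1x_1+b_0x_0=\av{\EE}_{A+j}\le g_{ij}(A)\,z(A+j),
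$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Each path of $\G$ occurs in $H$ with positive probability. If the path does not contain $j$, then it also occurs with positive probability together with $O_j=\varnothing$. Conversely, if $i\to k$ and $j\not\to k$, then the $i\to k$ paths of $H$ avoid~$j$. Hence Lemma~\ref{l_pos} yields all the assertions about the signs of $s_{ij}$ and of the last terms in \eqref{e_low} and~\eqref{e_up}.

For $j=k$, \eqref{e_low} is an identity. For $j\ne k$, \eqref{e_pa}, item~2 of Lemma~\ref{l_mono}, and \eqref{e_hg} imply
$$
s_{ik}-\av{i\to k,\ j\not\to k}_k=\av{i\to k,\ j\to k}_k\ge h_i(\{j,k\})\,s_{jk}\ge\frac{s_{ij}}{s_{jj}}\,s_{jk}.
$$

If $k\in J$, then \eqref{e_up} holds because the term with $j=k$ equals~$s_{ik}$. Let $k\notin J$, and suppose that $i\to k$ occurs while $i\off{J}k$ does not. In the exploration from $k$, each added vertex has an arc to an earlier one. So $H$ has an $i\to k$ path along which the times of addition strictly decrease. This path contains some $j\in J$, and its part from $i$ to $j$ avoids all the vertices that precede $j$ in the exploration. Thus, $\TT_{ij}(k)$ occurs. By Lemma~\ref{l_pos}, \eqref{e_pb}, item~3 of Lemma~\ref{l_mono}, and~\eqref{e_hg},
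$$
s_{ik}-\av{i\off{J}k}_k\le\sum_{j\in J}\av{\TT_{ij}(k)}_k\le\sum_{j\in J}g_{ij}(k)\,s_{jk}\le\sum_{j\in J}\frac{s_{ij}}{s_{jj}}\,s_{jk}.
$$

Finally, \eqref{e_low} implies \eqref{e_trans}, with strict inequality if some $i\to k$ path of $\G$ avoids~$j$. If there is no such path, then \eqref{e_up} with $J=\{j\}$ forces equality.
\end{proof}

\section{Logarithmic distances and bottlenecks with\\ several vertices}
\label{s_dist}

By Theorems 1 and 2 of~\cite{Che}, if a positive matrix $S$ determines a transitional measure for $\G$, then
\begin{equation}\label{e_d}
d(i,j)=\tfrac12\ln\frac{s_{ii}\,s_{jj}}{s_{ij}\,s_{ji}}
\end{equation}
is a metric. Furthermore, it is \emph{graph-geodetic\/}: $d(i,j)+d(j,k)=d(i,k)$ exactly when $j$ lies on all paths from $i$ to $k$ and from $k$ to~$i$.

By a \emph{rescaling\/} of $S$ we mean a matrix $(\alpha_is_{ij}\beta_j)$ with positive $\alpha_i$ and~$\beta_j$. A rescaling multiplies both $s_{ik}$ and $s_{ij}s_{jk}/s_{jj}$ by $\alpha_i\beta_k$ and does not change~$d$. We call a matrix a \emph{sink matrix\/} of $\G$ if it is a rescaling of \eqref{e_s} for some choice system with support $\G$ and some admissible~$\theta$.

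\begin{corol}[of Theorem~\ref{th_main}]\label{co_dist}
Let $S$ be a sink matrix of~$\G$. Then\/$:$

$1.$ $S$ determines a transitional measure for $\G$, and if a nonempty set $J$ meets all $i\to k$ paths, then
\begin{equation}\label{e_cut}
\max_{j\in J}\frac{s_{ij}\,s_{jk}}{s_{jj}}\le s_{ik}\le\sum_{j\in J}\frac{s_{ij}\,s_{jk}}{s_{jj}};
\end{equation}

$2.$ If $\G$ is strongly connected, then \eqref{e_d} is a graph-geodetic metric\/$;$

$3.$ If, in addition, $S$ is symmetric, then for $J$ as in item~$1$,
$$
0\le\min_{j\in J}\bigl(d(i,j)+d(j,k)\bigr)-d(i,k)\le\ln|J|.
$$
\end{corol}

\begin{proof}
Item 1 restates Theorem~\ref{th_main}. For a strongly connected $\G$, the matrix $S$ is positive, which gives item~2. For a symmetric $S$, we have $e^{-d(i,j)}=s_{ij}/\sqrt{s_{ii}s_{jj}}$, so item~3 follows on dividing \eqref{e_cut} by $\sqrt{s_{ii}s_{kk}}$.
\end{proof}

The constant $\ln|J|$ cannot be reduced. It is approached by the connection reliability on $K_{2,|J|}$ as the edge probabilities tend to zero.

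\section{Forests, routes, reliabilities, and paths as\\ special cases}
\label{s_five}

Given arc weights $m_{vu}$ on $\G$ and numbers $m_v>0$, put $y_v=m_v+\sum_um_{vu}$. The \emph{single-arc system\/} with these weights is defined by
$$
\P(O_v=\{u\})=m_{vu}/y_v,\qquad\P(O_v=\varnothing)=m_v/y_v.
$$
Its sinks are the vertices that choose nothing and the vertex sets of the cycles of~$H$. Since \eqref{e_s} does not involve $O_j$, we may set $O_j=\varnothing$ when computing~$s_{ij}$.

\begin{prop}\label{p_five}
The following are sink matrices of\/ $\G\!:$

$1.$ The matrix $F=(f_{ij})$, where $f_{ij}$ is the total weight of the spanning in-forests in which $i$ belongs to a tree with root~$j;$

$2.$ The matrix $\sum_{l\ge0}W^l$ of route weights, if it is finite $($loops are allowed here$);$

$3.$ The matrix of connection reliabilities, if the arc probabilities lie in $(0,1);$

$4.$ The matrix of path accessibilities $\sum_{P:\,i\to j}\tau^{\,l(P)}w(P)$, where $l(P)$ is the length of the path $P$, provided that $\tau>0$ and $\tau\spr(W)<1$, $\spr$ being the spectral radius.
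\end{prop}

\begin{proof}
1. Take the single-arc system with $m_{vu}=w_{vu}$ and $m_v=1$. Let $\theta=1$ on singletons and $\theta=0$ elsewhere. When $O_j=\varnothing$, the product $\Pi(V\sm j)$ is the indicator of $H$ being an in-forest. Hence $s_{ij}=f_{ij}\prod_{v\ne j}y_v^{-1}$.

2. Let $x=(I-W)^{-1}\one$, where $\one$ is the column of ones, and let $X=\operatorname{diag}(x)$. The vector $x$ is positive, and the matrix $(I-W)X$ has unit row sums. So $(I-W)X=I+L$, where $L$ is the Laplacian matrix of the loopless digraph with weights $w_{vu}x_u$, $u\ne v$. By the matrix forest theorem~\cite{CA}, $(I+L)^{-1}$ is a positive multiple of the matrix of in-forests of that digraph. Now apply item~1 to $(I-W)^{-1}=X(I+L)^{-1}$.

3. Keep the arcs independently with the given probabilities and take $\theta\equiv1$.

4. Let $x=(I-\tau W)^{-1}\one$. Take the single-arc system with $m_{vu}=\tau w_{vu}x_u$ and $m_v=1$, so that $y_v=x_v$, and let $\theta\equiv1$. Then $H$ contains at most one $i\to j$ path, and it contains a given path $P$ with probability $\tau^{\,l(P)}w(P)\,x_j/x_i$.
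\end{proof}

Item~1 and Corollary~\ref{co_dist} give Theorem~5 of~\cite{Che}, and reversing the arcs gives its version for out-forests. Items 2 and~3 give Theorems 6 and~4 of that paper.\footnote{Arcs of probability 1, which are permitted in \cite[Theorem~4]{Che}, have to be excluded. In the complete digraph on three vertices with such arcs, all reliabilities equal 1, although no vertex separates the other two.} Item~4 strengthens its Theorem~3, which asserts the transitional property only for $\tau$ below some threshold. The bound $1/\spr(W)$ is attained: on a directed cycle of length $n$, the path accessibilities satisfy $s_{ij}s_{ji}=(\tau\spr(W))^n$ for $i\ne j$, and a transitional measure requires $s_{ij}s_{ji}<s_{ii}s_{jj}=1$.

\begin{remark}
Other choices of $\theta$ give further transitional measures for digraphs. A single-arc system with arbitrary weights in $[0,1]$ on the cycles interpolates between forests and paths. Independent arcs with $\theta\equiv q\in(0,1]$ give a directed analogue of the random-cluster model, in which $q$ is raised to the number of sinks.
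\end{remark}

\section{On unrooted forests and random clusters in\\ undirected graphs}
\label{s_undir}

Let $G=(V,E)$ be a weighted undirected graph. We write $i\sim j$ if $i$ and $j$ are in the same component of the spanning subgraph under consideration. For $\lambda,\eta\ge0$ with $\lambda+\eta>0$, put
\begin{equation}\label{e_fle}
f_{ij}(\lambda,\eta)=\sum_{\Phi:\ i\sim j}w(\Phi)\prod_{T\not\ni j}(\lambda+\eta|T|).
\end{equation}
Here $\Phi$ ranges over the unrooted spanning forests of $G$, $T$ ranges over the trees of $\Phi$, and $|T|$ is the number of vertices of~$T$. The matrix $(f_{ij}(0,1))$ is the matrix of rooted forests considered in~\cite{Che}. At the other extreme, $f_{ij}(1,0)/f_{jj}(1,0)$ is the probability that $i\sim j$ in the \emph{arboreal gas}, the random forest chosen with probability proportional to~$w(\Phi)$.

\begin{thm}\label{th_for}
For all $\lambda,\eta\ge0$ with $\lambda+\eta>0$, the matrix \eqref{e_fle} is a sink matrix of~$G$. In particular, it determines a transitional measure for~$G$.
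\end{thm}

\begin{proof}
Take the single-arc system with $m_{vu}=w_{vu}$ and $m_v=\lambda+\eta$. Let $\theta=1$ on singletons, $\theta(\{u,v\})=-\lambda/w_{uv}$ for the edges $uv$, and $\theta=0$ on all other sets. Then $\rho\ge0$.

Let $|D|=t\ge2$. If $R(v)=D$, then the choices starting at $v$ follow a path $v=v_1,\ldots,v_t$ through all of $D$, and $v_t$ chooses nothing or an earlier vertex. For a fixed path, only $O_{v_t}=\varnothing$ and $O_{v_t}=\{v_{t-1}\}$ contribute to $\kappa_v(D)$. Their joint contribution is a positive multiple of $(\lambda+\eta)-\lambda=\eta\ge0$. Thus, $\theta$ is admissible.

Now let $O_j=\varnothing$. If $\Pi(V\sm j)\ne0$, then $H$ has no cycles of length greater than two, so forgetting the directions turns $H$ into a forest~$\Phi$. The tree containing $j$ is directed towards~$j$. Any other tree $T$ is directed either towards one of its $|T|$ vertices or towards one of its $|T|-1$ edges, which is then used in both directions. Apart from $w(T)$ and the denominators $y_v$, each orientation of the first kind contributes $\lambda+\eta$, and each of the second kind contributes $-\lambda$. These add up to $\lambda+\eta|T|$. Hence $s_{ij}=f_{ij}(\lambda,\eta)\prod_{v\ne j}y_v^{-1}$.
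\end{proof}

The cancellation between vertices and edges used here also underlies the fermionic representation of forests in~\cite{CJSSS}.

Next, let $p_e\in(0,1)$ for $e\in E$, and let $q>0$. The \emph{random-cluster measure\/} is the probability measure on the sets $\omega\subseteq E$ given by
$$
\phi(\omega)\ \propto\ q^{c(\omega)}\prod_{e\in\omega}p_e\prod_{e\notin\omega}(1-p_e),
$$
where $c(\omega)$ is the number of components (\emph{clusters\/}) of $(V,\omega)$.

\begin{thm}\label{th_rc}
For $0<q\le1$, the matrix $(\phi(i\sim j))$ is a sink matrix of $G$ and hence determines a transitional measure for~$G$. For all $i,j,k\in V$ and $J\subseteq V$,
\begin{gather}
\phi(i\sim j,\ j\sim k)\ge\phi(i\sim j)\,\phi(j\sim k),\label{e_rc1}\\
\phi(i\sim k)\le\sum_{j\in J}\phi(i\sim j)\,\phi(j\sim k)+\phi(i\sim k\text{ by a path avoiding }J).\label{e_rc2}
\end{gather}
Both inequalities also hold for the arboreal gas.
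\end{thm}

\begin{proof}
Put $r=1-q$. Let $H$ contain each of the two arcs corresponding to an edge $e$ with probability $p_e$, all arcs being independent. In this proof, $\omega$ is the random edge set that contains each $e$ independently with probability~$p_e$.

\smallskip
\emph{Step 1: the choice of $\theta$} (cf.~\cite{OAI}). For $X\subseteq V$, let $E(X)$ be the set of edges inside~$X$. Let $c_X(\alpha)$ be the number of components of $(X,\alpha\cap E(X))$, and put
$$
\mu(X)=\E\bigl[\one_{\{X\text{ is a union of clusters of }\omega\}}\,(-r)^{c_X(\omega)}\bigr].
$$
Write $\xi(\alpha)=\prod_{e\in\alpha}p_e/(1-p_e)$ and $\pi(X)=\prod_{v\in X}\prod_{e\ni v}(1-p_e)$. The edges of $E(X)$ are counted twice in $\pi(X)$, so the product of $1-p_e$ over the edges meeting $X$ equals $\pi(X)\sum_{\beta\subseteq E(X)}\xi(\beta)$. Therefore,
$$
\mu(X)=\pi(X)\sum_{\alpha,\beta\subseteq E(X)}\xi(\alpha)\,\xi(\beta)\,(-r)^{c_X(\alpha)}.
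$$
Grouping the pairs $(\alpha,\beta)$ according to the components of $(X,\alpha\cup\beta)$ gives
\begin{equation}\label{e_mu}
\mu(X)=\sum_{\cal K}\prod_{K\in\cal K}(-\tilde\rho(K)),
\end{equation}
where $\cal K$ ranges over the partitions of $X$ and
$$
\tilde\rho(K)=r\,\pi(K)\sum_{M}\sum_{Q\subseteq M}\xi(M)\,\xi(Q)\sum_{Q\subseteq\alpha\subseteq M}(q-1)^{c_K(\alpha)-1}.
$$
Here $M=\alpha\cup\beta$ ranges over the subsets of $E(K)$ for which $(K,M)$ is connected, and $Q=\alpha\cap\beta$. The innermost sum is the value at $(q,2)$ of the Tutte polynomial of the connected multigraph obtained from $(K,M)$ by contracting~$Q$. The Tutte polynomial has non-negative coefficients~\cite{Tut}, so $\tilde\rho(K)\ge0$.

If $K$ induces a connected subgraph of $G$, then $K$ is a sink of $H$ with positive probability, and we set $\theta(K)=1-\tilde\rho(K)/\P(K\text{ is a sink})$. Otherwise $\tilde\rho(K)=0$, and we set $\theta(K)=1$. Then $\rho=\tilde\rho\ge0$ and $\theta(v)=q>0$.

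\smallskip
\emph{Step 2: the two models agree.} Let $C_H(A,J)$ and $C_\omega(A,J)$ be the sets of vertices that have a path to $A$ avoiding $J$ in $H$ and in $\omega$, respectively. These sets have the same distribution (see~\cite{McD}). Indeed, when either set is grown from $A\sm J$, each edge is examined at most once, and only in the direction of the current set.

Let $\psi$ be any function of a vertex set, and let $c^A(\omega)$ be the number of clusters disjoint from~$A$. We claim that
\begin{align}
\E\bigl[\psi(C_H(A,J))\,\Pi(V\sm A)\bigr]
&=\sum_{X\subseteq V\sm A}\mu(X)\,\E\,\psi(C_H(A,J\cup X))\nonumber\\
&=\E\bigl[\psi(C_\omega(A,J))\,q^{c^A(\omega)}\bigr].\label{e_agree}
\end{align}
To obtain the first equality, write each factor of $\Pi(V\sm A)$ as $1-(1-\theta(K))$ and expand the product. A term corresponds to a family of sinks with union $X\subseteq V\sm A$. No path to $A$ meets the closed set $X$, so $C_H(A,J)=C_H(A,J\cup X)$. The latter set does not involve the arcs emanating from~$X$. Independence and \eqref{e_mu} now give the equality. The second equality is obtained in the same way, by expanding $(1-r)^{c^A(\omega)}$ over the families of clusters disjoint from $A$ and using the equality of distributions.

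\smallskip
\emph{Step 3: admissibility.} If $q=1$, then $\theta\equiv1$ is admissible. Let $q<1$ and $v\notin A$. We have
$$
q^{c^{A+v}(\omega)}-q^{c^A(\omega)}=\frac rq\,\one_{\{v\notin C_\omega(A,\varnothing)\}}\,q^{c^A(\omega)}.
$$
By \eqref{e_agree}, $z(A+v)-z(A)=(r/q)\av{v\not\to A}_A$. Comparing this with Lemma~\ref{l_rec} we find that
$$
\sum_{v\in D\subseteq V\sm A}\bigl(q\,\rho(D)-r\,\kappa_v(D)\bigr)\,z(A\cup D)=0.
$$
The term with $D=V\sm A$ has the factor $z(V)=1$. Induction on $|V\sm A|$ therefore shows that $\kappa_v(D)=(q/r)\,\rho(D)\ge0$ whenever $v\in D$.

\smallskip
Finally, $c^{\{k\}}(\omega)=c(\omega)-1$. By \eqref{e_agree}, each term $\av{\cdot}_k$ in Theorem~\ref{th_main} equals $\E\,q^{c(\omega)-1}$ times the $\phi$-probability of the corresponding undirected event. Thus, $(\phi(i\sim j))$ is a sink matrix, and \eqref{e_low} and \eqref{e_up} become \eqref{e_rc1} and~\eqref{e_rc2}. The arboreal gas is the limit of $\phi$ as $q\to0$ with $p_e/(1-p_e)=qw_e$, and both inequalities pass to the limit.
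\end{proof}

\begin{corol}[of Theorems~\ref{th_main}, \ref{th_for}, and~\ref{th_rc}]
Let $G$ be connected, and let $\phi$ be the arboreal gas or a random-cluster measure with $0<q\le1$. Then $d(i,j)=-\ln\phi(i\sim j)$ is a graph-geodetic metric, and it satisfies item~$3$ of Corollary~\ref{co_dist}.
\end{corol}

\begin{proof}
The matrix $(\phi(i\sim j))$ is a symmetric sink matrix with unit diagonal, so Corollary~\ref{co_dist} applies.
\end{proof}

\begin{remark}
Consider either model with constant edge parameters on the tori $(\mathbb Z/m\mathbb Z)^\nu$. Let $\sigma(x)$ be a pointwise limit of $\phi(0\sim x)$ along a sequence $m\to\infty$. By \eqref{e_rc1}, $\sigma(x+y)\ge\sigma(x)\,\sigma(y)$. By Fekete's lemma, the inverse correlation length $\lim_{t\to\infty}-t^{-1}\ln\sigma(tx)\in[0,\infty]$ exists for every $x\in\mathbb Z^\nu$. Furthermore, \eqref{e_rc2} gives
$$
\sigma(x)\le\sum_{\|y\|_\infty=l}\sigma(y)\,\sigma(x-y)\qquad\text{for }\ \|x\|_\infty\ge l.
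$$
If $\gamma=\sum_{\|y\|_\infty=l}\sigma(y)<1$ for some $l\ge1$, then iteration yields $\sigma(x)\le\gamma^{\lfloor\|x\|_\infty/l\rfloor}$. In particular, a summable $\sigma$ decays exponentially.
\end{remark}

\end{document}
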